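\documentclass[aps,prl,reprint,twoside]{revtex4-1}

\usepackage{mathrsfs}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Polynomial Metric-Like Formulation of Higher-Spin Gravity in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N$ we rewrite the $SL(N,R){\times}SL(N,R)$ Chern-Simons theory as a two-derivative action for a metric and Fronsdal fields of spins $3,\dots,N$, without torsion or auxiliary fields. The action and its gauge transformations are obtained in closed form and are polynomial in the higher-spin fields, so the series of higher-spin vertices terminates. We also prove that, for $N\geq3$, no formulation with finitely many fields in which diffeomorphisms act as Lie derivatives has a gauge algebra that closes off shell.
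\end{abstract}

\maketitle

\textit{Introduction}.{\textemdash}Replacing $sl(2,R)$ by $sl(N,R)$ in the Chern-Simons (CS) description of three-dimensional gravity~\cite{AT,Witten} couples the graviton to gauge fields of spins $3,\dots,N$~\cite{Blencowe,HR,CFPT1}. The action is cubic in the frame and the connection. Its form in terms of a metric and Fronsdal fields~\cite{Fronsdal} is much harder to find. For $N=3$ the action was obtained to second order in the spin-3 field in~\cite{CFPT2}, and the torsion constraint was treated with an extended frame in~\cite{FN}. Guo~\cite{Guo} recast the $N=3$ theory as an Einstein-Cartan-Sciama-Kibble theory and suggested an extension to all $N$. That formulation uses a field of mixed symmetry and leaves the torsion implicit. Fredenhagen and Kessel~\cite{FK} computed the metric-like gauge transformations to cubic order, explained why they close only on shell, and raised the possibility that a redefinition of fields and parameters would simplify the theory. Later work treated spin 4~\cite{CH}, classified the cubic vertices~\cite{Mkrtchyan,KPM}, excluded independent higher vertices~\cite{FKM}, and showed that theories without matter are of CS type~\cite{GMS}. The action for the Fronsdal fields alone has remained an infinite series, of which only the first terms are known~\cite{GMS,KPM}.

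In this paper we show that a suitable choice of variables makes this series terminate, for every $N$. The result is the action~(\ref{action}), with the gauge transformations~(\ref{gauge}). We fix the higher-spin Lorentz symmetry algebraically and then rescale the frame by the cube of the determinant of the torsion constraint, which removes all denominators. The idea of clearing denominators by a Weyl factor goes back to Peres~\cite{Peres}, who used the determinant of the metric in pure gravity. We then prove that the opening of the gauge algebra found in~\cite{CFPT2,FK} cannot be removed by covariant redefinitions or by finitely many auxiliary fields.

\textit{Metric-Like Formulation}.{\textemdash}Let $\g=sl(N,R)$, $\eta_{ab}=\mathrm{diag}(-,+,+)$ and $\epsilon_{012}=1$. The principal $sl(2,R)$ has generators with $[J_a,J_b]=\epsilon_{ab}{}^{c}J_c$. We write $\langle\,,\rangle$ for the multiple of the trace form with $\langle J_a,J_b\rangle=\eta_{ab}$. There is an orthogonal decomposition
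\begin{equation}
\g=\g_2\oplus\g_>,\qquad \g_>=\g_3\oplus\dots\oplus\g_N ,
\end{equation}
where $\g_s$ consists of the matrices $t_{a_1\dots a_{s-1}}J^{a_1}\cdots J^{a_{s-1}}$ with $t$ symmetric and traceless. We identify $t$ with a harmonic polynomial of degree $s-1$ in an auxiliary vector $y$.

With $A=\omega+e/l$ and $\bar A=\omega-e/l$, the CS action is
\begin{equation}
\label{pal}
I[e,\omega]=\frac{1}{8\pi G}\int\Big\langle e,\,F(\omega)+\frac{1}{6l^2}[e,e]\Big\rangle ,
\end{equation}
where $F(\omega)=d\omega+\frac12[\omega,\omega]$. Wedge products are understood and boundary terms are dropped. In Eq.~(\ref{pal}), $l^{-2}$ may be any real number. With $D=d+[\omega,\cdot\,]$, the field equations are
\begin{equation}
\label{cseom}
De=0,\qquad \mathscr{R}\equiv F(\omega)+\frac{1}{2l^2}[e,e]=0,
\end{equation}
and the gauge transformations are
\begin{equation}
\label{csgauge}
\delta e=D\xi+[e,\Lambda],\qquad \delta\omega=D\Lambda+l^{-2}[e,\xi].
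\end{equation}

Our variables are a metric $g_{\mu\nu}$ and symmetric, doubly traceless tensors $\varphi_{\mu_1\dots\mu_s}$ for $s=3,\dots,N$. Choose a dreibein $\theta^a$ of $g$, with Levi-Civita connection $\bar\omega=\bar\omega^aJ_a$. Put $J=\theta^aJ_a$, $\vol=\theta^0\theta^1\theta^2$ and $\nabla=d+[\bar\omega,\cdot\,]$. Then
\begin{equation}
\label{lc}
\nabla J=0,\qquad \langle J,F(\bar\omega)\rangle=\tfrac12R\,\vol ,
\end{equation}
where $R$ is the Ricci scalar. The dreibein converts a $\g$-valued form into a collection of tensors. The bracket and $\langle\,,\rangle$ are Lorentz invariant, so they become fixed contractions with $g_{\mu\nu}$ and $\varepsilon_{\mu\nu\rho}=\sqrt{-g}\,\epsilon_{\mu\nu\rho}$. The formulas below are thus tensor formulas, independent of the choice of $\theta$.

The one-forms with values in $\g_s$ decompose into Lorentz spins $s$, $s-1$ and $s-2$. The spin $s-1$ part consists of the forms $[J,\Lambda]$ with $\Lambda\in\g_s$. The other two parts carry the Fronsdal field. Explicitly, write its generating function as $\varphi(y)=\varphi_0+y^2\varphi_1$ with $\varphi_0$ and $\varphi_1$ harmonic, and define
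\begin{equation}
\label{Phi}
\Phi_\mu(y)=\frac1s\frac{\partial\varphi_0}{\partial y^\mu}
+\frac{1}{s-1}\Big((2s-3)y_\mu\varphi_1-y^2\frac{\partial\varphi_1}{\partial y^\mu}\Big).
\end{equation}
This polynomial is harmonic and obeys $y^\mu\Phi_\mu=\varphi$, whereas $y^\mu$ annihilates $[J_\mu,\Lambda]\propto\varepsilon_{\mu\nu\rho}y^\nu\partial\Lambda/\partial y_\rho$. We sum over $s$ and set
\begin{equation}
E=J+\Phi(\varphi).
\end{equation}

For $\g$-valued one-forms let $(C,C')=g^{\mu\nu}\langle C_\mu,C'_\nu\rangle$. For a two-form $B$ let $(\star B)^\lambda=-\frac12\varepsilon^{\lambda\mu\nu}B_{\mu\nu}$, so that $\langle C,B\rangle=(C,\star B)\,\vol$. The torsion constraint is governed by the operator $K_EC=\star[E,C]$, that is,
\begin{equation}
(K_EC)^\lambda=-\varepsilon^{\lambda\mu\nu}[E_\mu,C_\nu].
\end{equation}
It acts at each point on a space of dimension $n=3(N^2-1)$. The trilinear form $(C',K_EC)$ is symmetric in $C'$, $E$ and $C$.

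We have $K_E=K_J+K_\Phi$ and $K_J=-S^aL_a$, where $L_a=\mathrm{ad}\,J_a$ and $(S_bC)^a=\epsilon^a{}_{bc}C^c$ generate Lorentz transformations of the two kinds of index. On the spin $t$ part of the $\g_s$-valued forms, the Casimir operators give $K_J=\frac12[2+s(s-1)-t(t+1)]$. This equals $1-s$, $1$ and $s$ for $t=s$, $s-1$ and $s-2$. Hence on these forms
\begin{equation}
\label{Kinv}
K_J^{-1}=1-\frac{(K_J-1)^2}{s(s-1)} .
\end{equation}
Writing $\mathrm{adj}$ for the adjugate matrix, we define
\begin{subequations}
\label{DP}
\begin{eqnarray}
\Delta&=&\det(1+K_J^{-1}K_\Phi),\\
P&=&\mathrm{adj}(1+K_J^{-1}K_\Phi)\,K_J^{-1}.
\end{eqnarray}
\end{subequations}
These are polynomials in $\varphi$ of degrees at most $n$ and $n-1$, and $K_E^{-1}=P/\Delta$. No Lorentz scalar is linear in $\varphi$, so $\Delta=1+O(\varphi^2)$.

Now we eliminate the connection. Put $e=\sigma E$ and $\omega=\bar\omega+C$, where $\sigma$ is a nonvanishing function. We use $F(\omega)=F(\bar\omega)+\nabla C+\frac12[C,C]$, Eq.~(\ref{lc}) and $\langle\Phi,F(\bar\omega)\rangle=0$. After one integration by parts, $16\pi G\,I$ is the integral of $\vol$ times
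\begin{equation}
\label{first}
\sigma R+2(\star\nabla e,C)+\sigma(C,K_EC)+\frac{2}{l^2}\sigma^3V,
\end{equation}
where
\begin{equation}
V=\tfrac16(E,K_EE)=1+\tfrac12(\Phi,K_J\Phi)+\tfrac16(\Phi,K_\Phi\Phi).
\end{equation}
For $\Delta\neq0$ the equation $De=0$ of $C$ has the unique solution $C=-\sigma^{-1}K_E^{-1}{\star}\nabla e$. The two terms containing $C$ then combine into
\begin{equation}
\label{kin}
-\frac{1}{\sigma\Delta}\,(\star\nabla e,P\star\nabla e),\qquad
\nabla e=\sigma\nabla\Phi+d\sigma\wedge E .
\end{equation}
For $\sigma=1$, expanding $1/\Delta$ produces a series of vertices. We choose instead
\begin{equation}
\label{frame}
e=\Delta^3E .
\end{equation}
Then $\star\nabla e=\Delta^2Y$ and $C=-\Delta^{-2}PY$, with
\begin{equation}
\label{Y}
Y=\star\big(\Delta\,\nabla\Phi+3\,d\Delta\wedge E\big).
\end{equation}
The factor $\Delta^4$ in the numerator of Eq.~(\ref{kin}) cancels $\sigma\Delta=\Delta^4$, and we arrive at
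\begin{equation}
\label{action}
S=\int\frac{d^3x\sqrt{-g}}{16\pi G}\Big[\Delta^3R-(Y,PY)+\frac{2}{l^2}\Delta^9V\Big].
\end{equation}
\emph{This action depends only on $g$ and $\varphi$, has two derivatives, and is a polynomial in $\varphi$ and $\nabla\varphi$ of degree at most $9n+3$.} The Weyl factor is an invertible change of variables for $\Delta\neq0$, because $\Delta$ depends only on the frame components of $\varphi$, which a rescaling of $\theta$ leaves fixed.

Write $\Delta=1+\Delta_2+O(\varphi^3)$. The part of the bracket in Eq.~(\ref{action}) that is quadratic in $\varphi$ is
\begin{equation}
3\Delta_2\Big(R+\frac{6}{l^2}\Big)-(\star\nabla\Phi,K_J^{-1}{\star}\nabla\Phi)+\frac{(\Phi,K_J\Phi)}{l^2}.
\end{equation}
The first term vanishes on the vacuum. The other two are the free frame-like action with its connection eliminated, which is a sum of Fronsdal actions~\cite{CFPT1}.

For $N=3$, $\g$ is the algebra of traceless endomorphisms of the tangent space and $\langle\,,\rangle=\frac12\mathrm{tr}$. With $\varphi_\mu=\varphi_{\mu\nu}{}^\nu$ we have
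\begin{eqnarray}
(E_\mu)^\nu{}_\rho&=&\varepsilon^\nu{}_{\mu\rho}-\Phi_\mu{}^\nu{}_\rho,\\
\Phi_{\mu\nu\rho}&=&\varphi_{\mu\nu\rho}+\tfrac12g_{\mu(\nu}\varphi_{\rho)}-\tfrac12g_{\nu\rho}\varphi_\mu .\nonumber
\end{eqnarray}
Here $K_\Phi$ exchanges the $\g_2$-valued and $\g_3$-valued forms. So $\Delta$ is the $9\times9$ determinant of $1-(K_J^{-1}K_\Phi)^2$ on the former. This matrix is the counterpart of the one multiplying the torsion in~\cite{Guo}.

As a check we compare with the variables $\hat g_{\mu\nu}=\langle e_\mu,e_\nu\rangle$ and $\hat\varphi_{\mu\nu\rho}=\frac16\mathrm{tr}\,e_{(\mu}e_\nu e_{\rho)}=\frac12\varphi_{\mu\nu\rho}+O(\varphi^3)$ of~\cite{CFPT2,FK}. To second order, the ratio of $\sqrt{-g}\,\Delta^9V$ to $\sqrt{-\hat g}$ is
\begin{equation}
1+\tfrac12\big(\Phi,(K_J-1)\Phi\big)=1-3\hat\varphi_{\mu\nu\rho}\hat\varphi^{\mu\nu\rho}+\tfrac92\hat\varphi_\mu\hat\varphi^\mu ,
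\end{equation}
in agreement with Eq.~(3.21) of~\cite{FK}.

The expansion in the graviton can be made to terminate too, by the method of~\cite{Peres}. The map acting as $(-1)^s$ on $\g_s$ is an automorphism of $\g$, namely minus the transposition with respect to the $sl(2,R)$-invariant bilinear form on $R^N$. Each nonzero component of the bracket therefore has an odd number of indices and contains one $\varepsilon$, as does $\star$. In Eq.~(\ref{action}) these tensors occur in pairs and reduce to metrics. Now set
\begin{equation}
g_{\mu\nu}=|\gamma|^p\gamma_{\mu\nu},\qquad
\varphi_{\mu_1\dots\mu_s}=|\gamma|^{ps/2}\tilde\varphi_{\mu_1\dots\mu_s},
\end{equation}
with $|\gamma|=-\det\gamma_{\mu\nu}$ and $p$ odd. For $s\geq4$, take $\tilde\varphi$ to be the doubly traceless projection of an unconstrained tensor. The frame components of $\varphi$ equal those of $\tilde\varphi$. The first two terms of the Lagrangian therefore acquire the overall factor $|\gamma|^{(p+1)/2}$, and the last acquires $|\gamma|^{(3p+1)/2}$. Otherwise $|\gamma|$ enters only through $\partial\ln|\gamma|=\gamma^{\mu\nu}\partial\gamma_{\mu\nu}$. What multiplies these factors is polynomial in $\gamma_{\mu\nu}$, $\gamma^{\mu\nu}$, the higher-spin fields and their derivatives, with a degree in $\gamma^{\mu\nu}$ bounded independently of $p$. For large $p$ the Lagrangian is thus polynomial in all fields.

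\textit{Equations of motion}.{\textemdash}We must show that no field equation was lost by restricting the frame to the form~(\ref{frame}). Let $\omega(e)$ solve $De=0$, and put $\hat I[e]=I[e,\omega(e)]$. Then $S=\hat I[\Delta^3E]$, and
\begin{equation}
\label{var}
\delta\hat I=\frac{1}{8\pi G}\int\langle\delta e,\mathscr{R}\rangle .
\end{equation}
The constraint $De=0$ and the Jacobi identity give
\begin{equation}
\label{bianchi}
[e,\mathscr{R}]=0,\qquad D\mathscr{R}=0 .
\end{equation}

Vary the dreibein by $\delta\theta^a_\mu=u_\mu{}^\nu\theta^a_\nu$, and vary the frame components of $\varphi$ by doubly traceless tensors $\chi$. This produces the most general variation that respects the trace constraints,
\begin{subequations}
\label{uchi}
\begin{eqnarray}
\delta g_{\mu\nu}&=&2u_{(\mu\nu)},\\
\delta\varphi_{\mu_1\dots\mu_s}&=&\chi_{\mu_1\dots\mu_s}+s\,u_{(\mu_1}{}^\nu\varphi_{\mu_2\dots\mu_s)\nu}.
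\end{eqnarray}
\end{subequations}
Under it $\delta E_\mu=u_\mu{}^\nu E_\nu+\Phi_\mu(\chi)$ and $\delta\Delta=\Delta'[\chi]$, the derivative of the polynomial $\Delta$ along $\chi$. For $\Lambda\in\g_>$ define the linear map
\begin{equation}
W_E(u,\chi,\Lambda)_\mu=u_\mu{}^\nu E_\nu+\Phi_\mu(\chi)+[E_\mu,\Lambda].
\end{equation}
The variation of the frame~(\ref{frame}) then satisfies
\begin{equation}
\label{jac}
\delta e+[e,\Lambda]=\Delta^3\,W_E\big(u+3\Delta^{-1}\Delta'[\chi]\,\mathbf{1},\chi,\Lambda\big).
\end{equation}
At $\varphi=0$ the three terms of $W_J$ span, in turn, the $\g_2$-valued forms, the Fronsdal parts and the spin $s-1$ parts. So $W_J$ is an isomorphism, and
\begin{equation}
\Theta=\det(W_J^{-1}W_E),\quad Q=\mathrm{adj}(W_J^{-1}W_E)\,W_J^{-1}
\end{equation}
are polynomials in $\varphi$, with $W_E^{-1}=Q/\Theta$ and $\Theta=1+O(\varphi^2)$. We call a configuration regular if $\Delta\Theta\neq0$ everywhere. Every configuration whose $\varphi$ has sufficiently small frame components is regular.

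At a regular configuration the right side of Eq.~(\ref{jac}) is an arbitrary $\g$-valued one-form. The term $[e,\Lambda]$ drops out of Eq.~(\ref{var}) by Eq.~(\ref{bianchi}). It follows that \emph{a regular configuration is a stationary point of $S$ if and only if}
\begin{equation}
\label{dict}
e=\Delta^3E,\qquad\omega=\bar\omega-\Delta^{-2}PY
\end{equation}
\emph{solves the CS equations~(\ref{cseom}).}

Equation~(\ref{jac}) also says that the pointwise map $(\theta,\varphi,\Lambda)\mapsto\exp(-\Lambda)\,\Delta^3E\exp(\Lambda)$ has an invertible differential at $\Lambda=0$. By the inverse function theorem, every frame close to a regular one is a Lorentz transform of a frame~(\ref{frame}), with locally unique $\theta$, $\varphi$ and $\Lambda$. In particular, all CS solutions whose frame is close to a nondegenerate frame of pure gravity are reproduced.

Regularity is a real restriction. Take $J_1$ diagonal and write $J=\theta^1J_1+\theta^+J_++\theta^-J_-$, where $J_+=\sum a_i\,\mathsf{m}_{i,i+1}$ and $J_-=\sum b_i\,\mathsf{m}_{i+1,i}$ in terms of matrix units. Normalize $H\propto\mathrm{diag}(1,\dots,1,1-N)$ by $\langle H,J_1\rangle=1$. The form $\Phi=\theta^1(H-J_1)$ takes values in $\g_>$ and is orthogonal to every $[J,\Lambda]$, so it comes from Fronsdal fields. For $N\geq3$ the corresponding $K_E$ annihilates $a_1\theta^+\mathsf{m}_{12}-b_1\theta^-\mathsf{m}_{21}$. Thus $\Delta$ has real zeros, and $K_E^{-1}$ itself is not polynomial. Configurations with $\Delta\equiv0$ are additional stationary points of $S$, which we exclude, as one excludes degenerate metrics in polynomial forms of gravity.

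\textit{Generalized diffeomorphism}.{\textemdash}The action~(\ref{action}) is manifestly invariant under diffeomorphisms. By Eqs.~(\ref{var}) and~(\ref{bianchi}), $\hat I$ is also invariant under $\delta e=D\xi+[e,\Lambda]$ for all $\xi$ and $\Lambda$, which may depend on the fields. At a regular configuration every $\xi$ has a unique decomposition
\begin{equation}
\label{xi}
\xi=v^\mu e_\mu+\Delta^6\Theta^2\zeta,\qquad\zeta\in\g_> .
\end{equation}
Since $De=0$, we have $D(v^\mu e_\mu)=\mathcal{L}_ve-[e,v^\mu\omega_\mu]$. So $v$ acts on $g$ and $\varphi$ by the Lie derivative $\mathcal{L}_v$.

The parameter $\zeta$ is a collection of symmetric traceless tensors of ranks $2,\dots,N-1$. Using Eq.~(\ref{dict}), we find $D(\Delta^6\Theta^2\zeta)=\Delta^4\Theta Z$, where
\begin{equation}
Z=\Delta^2\Theta\,\nabla\zeta+(6\Delta\Theta\,d\Delta+2\Delta^2d\Theta)\,\zeta-\Theta\,[PY,\zeta].
\end{equation}
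Write $QZ=(\hat u,\hat\chi,\hat\Lambda)$. The right side of Eq.~(\ref{jac}) equals $\Delta^4\Theta Z$ precisely when
\begin{equation}
\label{gauge}
u=\Delta\hat u-3\Delta'[\hat\chi]\,\mathbf{1},\qquad\chi=\Delta\hat\chi ,
\end{equation}
and $\Lambda=\Delta\hat\Lambda$. Therefore \emph{Eqs.~(\ref{uchi}) and~(\ref{gauge}) are exact gauge symmetries of $S$. They contain one derivative and are polynomial in $\varphi$.} By Eq.~(\ref{xi}), they exhaust, together with the diffeomorphisms, the transformations induced by Eq.~(\ref{csgauge}). At $\varphi=0$ we have $Z=\nabla\zeta$, and they reduce to $\delta g_{\mu\nu}=0$ and $\delta\varphi_{\mu_1\dots\mu_s}=\nabla_{(\mu_1}\zeta_{\mu_2\dots\mu_s)}$.

Varying $De=0$ under $\delta_\xi e=D\xi$ gives
\begin{equation}
\label{dom}
\delta_\xi\omega(e)=l^{-2}[e,\xi]+\mu_\xi,\quad
\mu_\xi=-\Delta^{-4}P\star[\mathscr{R},\xi].
\end{equation}
For field-independent parameters it follows that
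\begin{equation}
[\delta_\xi,\delta_{\xi'}]e=l^{-2}\big[e,[\xi,\xi']\big]+[\mu_\xi,\xi']-[\mu_{\xi'},\xi].
\end{equation}
The first term is a Lorentz transformation. The other two vanish on shell and are the source of the open algebra~\cite{FK}.

We will need the Killing parameters, which are those that leave the maximally symmetric vacuum invariant. All considerations here are local. A Killing parameter has $D\xi+[e,\Lambda]=0$ for some $\Lambda$. Then $\omega(e)$ is invariant too, and Eq.~(\ref{dom}) with $\mathscr{R}=0$ shows that both variations~(\ref{csgauge}) vanish. So $(\xi,\Lambda)$ is covariantly constant for the flat CS connection. The field dependence of the parameters does not affect their commutator, because it is multiplied by the variation of the vacuum. The Killing parameters thus form the CS gauge algebra $\h$. Its complexification is $\g_{\mathbb C}\oplus\g_{\mathbb C}$ for $l^{-2}\neq0$. For $l^{-2}=0$ it is the semidirect sum of $\g_{\mathbb C}$ with an abelian ideal in the adjoint representation.

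\textit{Off-shell closure}.{\textemdash}Now we ask whether another choice of variables could close the algebra. Consider any formulation with the following properties.

(i) It has finitely many tensor fields $\Psi$, which may include auxiliary fields and obey trace constraints. It has a maximally symmetric vacuum $\bar\Psi$ that is invariant under the isometries. We denote the independent fluctuations by $\psi$.

(ii) The gauge transformations are
\begin{equation}
\delta_\alpha\psi=\Gamma_0\alpha+\Gamma_1(\alpha)\psi+O(\psi^2),
\end{equation}
where $\Gamma_0$ and $\Gamma_1$ are differential operators of any finite order. Among the parameters $\alpha$ are vector fields, which act by Lie derivatives.

(iii) At order $\psi^0$ the commutator of two transformations is $\Gamma_0[\alpha,\beta]$, for a local bracket $[\alpha,\beta]$. Under this bracket the solutions of $\Gamma_0\alpha=0$ form $\h$, and the Killing vectors form its gravitational subalgebra.

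(iv) Some nonzero linear differential expression in $\psi$ is invariant under $\delta\psi=\Gamma_0\alpha$. The linearized field equations are an example.

The theory~(\ref{action}) has these properties. They are preserved by covariant, invertible, perturbatively local redefinitions of the fields and higher-spin parameters, since these change the bracket only by terms that vanish for Killing parameters. They are also preserved by adding auxiliary fields, and by adding terms proportional to the field equations to the higher-spin transformations. Such terms do not change the bracket, because $\Gamma_0\alpha$ solves the linearized equations.

\emph{For $N\geq3$ and any cosmological constant, no formulation with the properties (i)--(iv) obeys}
\begin{equation}
\label{closure}
[\delta_\alpha,\delta_\beta]\psi=\delta_{f(\alpha,\beta;\Psi)}\psi
\end{equation}
\emph{off shell, whatever the local structure functions $f$. The relation fails already at first order in $\psi$.}

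To prove this, suppose that Eq.~(\ref{closure}) holds through first order. Its zeroth order, for $\alpha\in\h$ and arbitrary $\beta$, shows that $\Gamma_1(\alpha)$ maps the image of $\Gamma_0$ into itself. Its first order, for $\alpha,\beta\in\h$, gives
\begin{equation}
\label{rep}
\big[\Gamma_1(\beta),\Gamma_1(\alpha)\big]\psi-\Gamma_1([\alpha,\beta])\psi\in\mathrm{im}\,\Gamma_0 .
\end{equation}
The terms of order $\psi^2$ in the transformations do not contribute here, because $\Gamma_0\alpha=\Gamma_0\beta=0$.

Fix a point $x_0$. Let $\mathcal{O}_k$ be the complex span of the functionals that evaluate at $x_0$ a derivative of order at most $k$ of a component of $\psi$. If $\psi$ has $r$ components, then
\begin{equation}
\label{count}
\dim\mathcal{O}_k=r\binom{k+3}{3}.
\end{equation}
Let $\mathcal{O}=\bigcup_k\mathcal{O}_k$, and let $\mathcal{M}\subset\mathcal{O}$ consist of the functionals that vanish on the image of $\Gamma_0$. By (iv) we can choose $x_0$ so that $\mathcal{M}\neq0$. By Eq.~(\ref{rep}), the rule $(\alpha\cdot m)(\psi)=m(\Gamma_1(\alpha)\psi)$ makes $\mathcal{M}$ a representation of $\h_{\mathbb C}$. Each generator raises the order by at most some fixed number $q$.

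We select three subalgebras of $\h_{\mathbb C}$. For $l^{-2}\neq0$, let $\fa$ be the second copy of $\g_{\mathbb C}$, and let $\fb$ and $\fb'$ be the gravitational $sl(2)$ subalgebras of the first and second copies. For $l^{-2}=0$, let $\fa$ be the abelian ideal, and let $\fb=\fb'$ be the ordinary translations. In both cases $\fa$ is an ideal, $[\fa,\fb]=0$ and $\fb'\subset\fa$. Moreover, $\fb$ and $\fb'$ each have a basis of three Killing vectors that are linearly independent at $x_0$.

By (ii) these vectors act on $\mathcal{O}$ by Lie derivatives. Apply the ordered monomials of degree $k$ in a basis of $\fb$ to a basis of $\mathcal{O}_0$. The leading terms of the results form a basis of $\mathcal{O}_k/\mathcal{O}_{k-1}$. By the Poincar\'e-Birkhoff-Witt theorem, $\mathcal{O}$ is therefore a free module of rank $r$ over the enveloping algebra $U(\fb)$. The same holds for $U(\fb')$. Since $U(\fb)$ is Noetherian, the submodule $\mathcal{M}$ is generated over it by finitely many elements $m_1,\dots,m_d$, all lying in some $\mathcal{O}_{k_0}$.

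Let $\mathcal{I}\subset U(\fa)$ be the annihilator of $\mathcal{M}$, and let $U_k$ be the elements of $U(\fa)$ of degree at most $k$. Because $\fa$ commutes with $\fb$, an element lies in $\mathcal{I}$ exactly when it annihilates all the $m_i$. Hence
\begin{equation}
\label{growth}
\dim\frac{U_k}{U_k\cap\mathcal{I}}\leq d\,\dim\mathcal{O}_{k_0+qk}=O(k^3).
\end{equation}

We now use the standard relation between growth and associated varieties~\cite{BK}. The leading symbols of the elements of $\mathcal{I}$ span a homogeneous ideal of polynomials on $\fa^*\cong\g_{\mathbb C}$. The left side of Eq.~(\ref{growth}) counts the polynomials of degree at most $k$ modulo this ideal. By the Hilbert polynomial, its zero set $\mathcal{V}$ has dimension at most three. Since $\mathcal{I}$ is stable under commutators with $\h_{\mathbb C}$, the set $\mathcal{V}$ is a union of conjugacy classes of traceless matrices.

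A nonzero traceless matrix is not a multiple of the identity, so its centralizer in $gl(N)$ has dimension at most $(N-1)^2+1$. Its conjugacy class thus has dimension at least $2N-2\geq4$. We conclude that $\mathcal{V}=\{0\}$, and so $U(\fa)/\mathcal{I}$ is finite dimensional. But for $0\neq m\in\mathcal{M}$ the space $U(\fb')m$ is infinite dimensional, because $\mathcal{O}$ is free over $U(\fb')$ and this algebra has no zero divisors. As $\fb'\subset\fa$, this is a contradiction, and the proof is complete.

For $N=2$ the last step fails, and the algebra of Einstein gravity does close. The CS transformations~(\ref{csgauge}) also close. They evade (ii), since their spin-2 part agrees with the Lie derivative only up to curvature terms and a Lorentz transformation. Adjoining the Lie derivatives as extra generators would make the set redundant and enlarge the algebra in (iii).

\textit{Conclusions}.{\textemdash}The $SL(N,R){\times}SL(N,R)$ CS theory is equivalent, on regular configurations, to the action~(\ref{action}) for a metric and Fronsdal fields. Both this action and its gauge transformations contain finitely many powers of the higher-spin fields. The infinite series of earlier metric-like formulations therefore reflects the choice of variables. The open gauge algebra does not: it is present in every formulation with the properties (i)--(iv).

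Both results extend to the other split simple algebras $\g\neq sl(2,R)$ with their principal embedding. The derivation of Eqs.~(\ref{action}) and~(\ref{gauge}) uses only that $\g_>$ is a finite sum of representations $\g_s$ with integer $s\geq3$. In the closure argument, a nonzero closed invariant cone contains the minimal nilpotent orbit, whose dimension is $2h^\vee-2\geq4$, with $h^\vee$ the dual Coxeter number~\cite{Wang}. We do not claim that the degree of the action~(\ref{action}) is the lowest possible, and the construction does not cover infinite-dimensional algebras such as $hs[\lambda]$.

\end{document}
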